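\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{case}{Case}

\title{The optimal constant in the rate of convergence\\ of the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rescaled mean curvature flow of a convex hypersurface in $\R^{n+1}$ is known to lie within distance $\cC e^{-2s/n}$ of a sphere, and the exponent $2/n$ cannot be improved. We determine how large $\cC$ can be. For an arbitrary convex body with diameter $D$ and extinction time $T$ we prove $\cC\le \exp(C_ne^{D^2/16T})$ if $n\ge2$, and $\cC\le CD^2/T$ if $n=1$. If initially $A\ge\eps Hg$, we prove $\cC\le\exp\frac{1+o(1)}{n\eps}$. Capped cylinders, the Angenent oval and ellipsoids show that the three bounds are optimal, up to the values of $C_n$, $C$ and the $o(1)$ term. Along the way we show that every convex flow satisfies the sharp pinching estimate $A\ge c_ne^{-D^2/16t}Hg$. As a consequence we obtain a $C^{2,2/n}$ estimate for the arrival time with optimal dependence on the domain.
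\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^{n+1}$ be a convex body, that is, a compact convex set with nonempty interior, and let its boundary move by
$$\frac{d}{dt}x=-H\nu .$$
Here $\nu$ is the outer unit normal of $M_t=\partial\Omega_t$, and $g$, $A$, $H$ denote the metric, the second fundamental form and the mean curvature. For $t>0$ the hypersurface $M_t$ is smooth and strictly convex (see \cite{ES,AMZ}). By the theorems of Huisken \cite{H84} and of Gage and Hamilton \cite{GH}, it contracts to a round point $x^*$ at a finite time $T$. Comparison with dilates of $\Omega$ shows that $\Omega_t$, $T$ and $x^*$ depend continuously on $\Omega$. We take $x^*=0$ and put
$$y=\frac{x}{\sqrt{2(T-t)}},\qquad s=\frac12\ln\frac{T}{T-t},\qquad\text{so that}\qquad \frac{d}{ds}y=-H\nu+y .$$
The rescaled hypersurfaces $\tilde M_s=\partial\tilde\Omega_s$, $s\ge0$, converge to the sphere ${\bf S}^n$ of radius $\sqrt n$. Let $d(s)$ be the Hausdorff distance between $\tilde M_s$ and ${\bf S}^n$.

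\begin{theorem}[\cite{IS}]\label{thm-IS}
If $M_0$ is smooth and uniformly convex, there is a constant $\cC$, depending on $M_0$, such that $d(s)\le\cC e^{-2s/n}$. For $n\ge2$ the exponent is optimal.
\end{theorem}

Much more is now known about the limit $s\to\infty$ of a single flow. Strehlke \cite{St} found all possible leading terms, Sun and Xue \cite{SX} showed that the rate $2/n$ is generic, and Huang and Zhu \cite{HZ1,HZ2} obtained expansions to every order. These results begin at an unspecified time when the flow is already nearly round, so they give no bound on $\cC$. For $n\ge2$, Huisken's pinching estimate \cite{H84} does apply from the start, but its exponent degenerates with the initial pinching. For curves, Andrews and Bryan \cite{AB} obtained global decay estimates by comparing isoperimetric profiles with those of the Angenent oval.

We want to keep the optimal exponent and find the optimal constant. Set
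$$\cC(\Omega)=\sup_{s\ge0}e^{2s/n}d(s),\qquad \cC_\infty(\Omega)=\liminf_{s\to\infty}e^{2s/n}d(s),\qquad \Lambda=\frac{D^2}{16T},$$
where $D$ is the diameter of $\Omega$. These quantities are scale invariant, and $\Lambda\ge n/8$ by comparison with a sphere. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.

The \emph{rounding time} $s_0(\Omega)$ is the first $s\ge2$ with $d(s)\le\eta_0$, where $\eta_0=\eta_0(n)$ is fixed in Lemma \ref{lem-sphere}. That lemma shows that for $s\ge s_0$ the hypersurface $\tilde M_s$ is the radial graph over ${\bf S}^n$ of a function $w$ with
\begin{equation}\label{eq-Cm}
\|w(s)\|_{C^m}\le C(n,m)\,e^{-\frac2n(s-s_0)}\qquad\text{for all }m .
\end{equation}
Our first result assumes neither smoothness nor uniform convexity.

\begin{theorem}\label{thm-main}
Let $\Omega\subset\R^{n+1}$ be any convex body. If $n\ge2$, then $s_0(\Omega)\le Ce^{\Lambda}$ and
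$$d(s)\le\exp\big(Ce^{\Lambda}\big)\,e^{-2s/n}\qquad\text{for all }s\ge0 .$$
If $n=1$, then $d(s)\le C\Lambda e^{-2s}$ for all $s\ge0$.
\end{theorem}

In the uniformly convex setting of Theorem \ref{thm-IS} we also find the exact coefficient in the exponential.

\begin{theorem}\label{thm-pinched}
Let $n\ge2$, and let $M_0$ be smooth with $A\ge\eps Hg>0$. Then
$$s_0(\Omega)\le\frac{1+o(1)}{2\eps},\qquad \cC(\Omega)\le\exp\frac{1+o(1)}{n\eps},$$
where $o(1)$ depends only on $n$ and $\eps$ and tends to zero with $\eps$.
\end{theorem}

The two theorems are linked by a quantitative form of the fact that convex hypersurfaces instantly become strictly convex.

\begin{theorem}\label{thm-pinching}
The flow of any convex body satisfies $A\ge c\,e^{-D^2/16t}Hg$ for $0<t<T$.
\end{theorem}

These bounds are optimal, even if one asks for the decay estimate only at large times.

\begin{theorem}\label{thm-optimal}
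\begin{enumerate}
\item[(a)] For $n\ge2$ and all small $\eps$ there is an ellipsoid with $A\ge\eps Hg$ and $\cC_\infty\ge\exp\frac{1-o(1)}{n\eps}$.
\item[(b)] For $n\ge2$ there are smooth convex bodies with arbitrarily large $\Lambda$ and $\cC_\infty\ge\exp(ce^{\Lambda})$. Their flows contain points where a principal curvature is at most $Ce^{-D^2/16t}H$.
\item[(c)] For $n=1$ there are smooth convex bodies with arbitrarily large $\Lambda$ and $\cC_\infty\ge c\Lambda$.
\end{enumerate}
\end{theorem}

The time $1/(2\eps)$ agrees with the asymptotics of symmetric ancient ovals due to Angenent, Daskalopoulos and Sesum \cite{ADS}. Theorem \ref{thm-pinched} says that, to leading order, no convex hypersurface stays near the cylinders longer. Our proofs use compactness, so they give no numerical values for $C$ or for the $o(1)$ terms.

Theorem \ref{thm-IS} was motivated by the \emph{arrival time} $u$, which equals $t$ on $M_t$. For $n\ge2$ it need not be $C^3$ \cite{IS}, and it is always $C^{2,2/n}$ \cite{HZ1}. We obtain the corresponding a priori estimate. Below, $\mathbb B_r$ is the ball of radius $r$ about the origin.

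\begin{corollary}\label{cor-u}
Let $n\ge2$ and $r_0=\sqrt T e^{-s_0}$. Then
$$T^{1/n}[\nabla^2u]_{C^{0,2/n}(\mathbb B_{r_0})}\le\exp(Ce^\Lambda).$$
Under the hypothesis of Theorem \ref{thm-pinched} the left side is at most $\exp\frac{1+o(1)}{n\eps}$. Both bounds are optimal in the sense of Theorem \ref{thm-optimal}, even on arbitrarily small balls about $x^*$.
\end{corollary}

The paper is arranged as follows. Section 2 collects known facts and makes the linearized analysis near the sphere uniform. Section 3 proves Theorem \ref{thm-pinched} by means of a monotone integral built from $HA^{-1}$. Section 4 proves Theorems \ref{thm-pinching} and \ref{thm-main}. Section 5 contains the examples, and Section 6 treats the arrival time.

\section{The rescaled flow of a convex hypersurface in $\R^{n+1}$}

Write $\Box=\nabla_t-\Delta$, where $\nabla_t$ is the time derivative in an evolving orthonormal frame. We use the same symbol for $\nabla_s-\Delta$ along the rescaled flow. From \cite{H84} we have, for the original flow,
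\begin{equation}\label{eq-evol}
\Box x=0,\qquad \Box A=|A|^2A,\qquad \Delta A=\nabla^2H+HA^2-|A|^2A .
\end{equation}
We need four further facts.

(i) The inequality $A\ge\eps Hg$ is preserved \cite{H84}. For $n\ge2$ it bounds the ratio of circumradius to inradius by $C/\eps$ \cite[Section 5]{A94}. By comparison with spheres, $\sqrt n$ lies between these two radii of $\tilde\Omega_s$. So $\tilde\Omega_s$ has inradius at least $c\eps$ and diameter at most $C/\eps$.

(ii) By Hamilton's Harnack inequality \cite{Ha}, $\sqrt tH$ is nondecreasing in $t$ when the normal is held fixed. The support function decreases at the rate $H$ and vanishes at time $T$. Integrating gives
\begin{equation}\label{eq-H}
H\le\frac{\langle x,\nu\rangle}{2\sqrt t(\sqrt T-\sqrt t)} .
\end{equation}
Thus $|A|\le3|y|$ on $\tilde M_s$ for $s\ge1$. By the interior estimates of \cite{EH}, for $s\ge2$ all derivatives of $A$ are bounded on each ball, independently of $\Omega$.

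(iii) Let $\rho=(2\pi)^{-n/2}e^{-|y|^2/2}$ and $\phi=H-\langle y,\nu\rangle$. Huisken's monotonicity formula \cite{H90,E} states that for smooth $\psi$
\begin{equation}\label{eq-mono}
\frac{d}{ds}\int_{\tilde M_s}\psi\rho=\int_{\tilde M_s}(\Box\psi-\phi^2\psi)\rho .
\end{equation}
So $\cF(s)=\int\rho$ decreases to $\cF({\bf S}^n)>1$. Convexity bounds the area in $\mathbb B_r$ by $Cr^n$, hence $\cF\le C$.

(iv) A smooth, complete, connected, embedded hypersurface with polynomial volume growth, $H\ge0$ and $\phi=0$ is a rotation of $\Sigma_k=\R^{n-k}\times S^k(\sqrt k)$ for some $1\le k\le n$, or a hyperplane through the origin \cite[Theorem 10.1]{CM}.

\begin{lemma}\label{lem-compact}
Fix $N>0$. Consider a sequence of rescaled flows and times $s_i\ge2$ with $\cF_i(s_i)-\cF_i(s_i+N)\to0$. Along a subsequence one of the following holds, uniformly for $s\in[0,N]$. Either $\tilde M^i_{s_i+s}$ converges locally smoothly, with multiplicity one, to a fixed rotation of some $\Sigma_k$, or the bodies $\tilde\Omega^i_{s_i+s}$ converge locally to a fixed hyperplane through the origin.
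\end{lemma}

\begin{proof}
By (ii) and (iii) the normal speed $\phi$ tends to zero locally uniformly. So a subsequence of the bodies converges to a closed convex set $\Omega_\infty\ni0$ independent of $s$. It is not all of $\R^{n+1}$, since the inradii are at most $\sqrt n$.

If $\Omega_\infty$ has interior, the boundaries converge locally as Lipschitz graphs, hence smoothly by (ii). We then apply (iv). A half-space is excluded because $\cF_i\ge\cF({\bf S}^n)>1$.

Otherwise $\Omega_\infty$ lies in a hyperplane and is the limit of the boundaries. By the curvature bound, each of its points is the center of an $n$-dimensional disc contained in it. So it is the whole hyperplane.
\end{proof}

The next lemma is a uniform version of Theorem \ref{thm-IS} for nearly round data. We write $\beta=2/n$, and $\|\cdot\|$ is the $L^2$ norm on ${\bf S}^n$.

\begin{lemma}\label{lem-sphere}
There is $\eta_0(n)>0$ with the following property. If $s_1\ge2$ and $d(s_1)\le\eta_0$, then for $s\ge s_1$ the flow is the radial graph of a $C^2$-small function $w$, estimate \eqref{eq-Cm} holds with $s_1$ in place of $s_0$, and
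\begin{equation}\label{eq-w}
\|w_s-\Delta_{{\bf S}^n}w-2w\|\le C\|w\|^{3/2},\qquad \|w(s)\|\le C\|w(s_1)\|e^{-\beta(s-s_1)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. If $\eta_0$ is small enough, then $d(s)<\eta$ for all $s\ge s_1$. Otherwise there are flows with $d(s_1)\to0$ and $d=\eta$ at a later time. The total drop of $\cF$ after $s_1$ tends to zero, so Lemma \ref{lem-compact} at the later times gives a contradiction.

Hence $w$ is defined and, by (ii), bounded in every $C^m$. Interpolation gives $\|w\|_{C^2}\le C\|w\|^{3/4}$. The linearization of the flow at ${\bf S}^n$ is $\Delta_{{\bf S}^n}+2$ \cite{IS}, and the remainder is $O(\|w\|_{C^2}^2)$. This proves the first estimate in \eqref{eq-w}.

The eigenvalues of $\Delta_{{\bf S}^n}+2$ are $2,1,-\beta,\dots$. Shift $s_1$ to $0$. Since $w$ is bounded, Duhamel's formula gives
$$\|w(s)\|\le e^{-\beta s}\|w(0)\|+C\int_0^se^{-\beta(s-\sigma)}\|w\|^{3/2}d\sigma+C\int_s^\infty e^{s-\sigma}\|w\|^{3/2}d\sigma .$$
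Use $\|w\|^{3/2}\le C\sqrt\eta\|w\|$. For small $\eta$ the resulting positive linear integral operator has norm at most $1/2$, both in the supremum norm and in the supremum norm with weight $e^{3\beta s/4}$. Iteration gives $\|w(s)\|\le2\|w(0)\|e^{-3\beta s/4}$. Substituting this back and using $9/8>1$ proves the second estimate. Finally, $w$ solves a homogeneous uniformly parabolic equation whose coefficients are bounded in every $C^m$. So \eqref{eq-Cm} follows from interior estimates.
\end{proof}

\section{The rate of exponential convergence of a pinched hypersurface}

In this section $n\ge2$, and all quantities refer to the rescaled flow. Put
$$B=A/H,\qquad R=B^{-1},\qquad X=\nabla\ln H,\qquad Y=RX,\qquad \cP=\Box-2\nabla_X .$$
We compute in a frame in which $B$ is diagonal at the given point. Its eigenvalues $b_j$ are positive and sum to $1$. By \eqref{eq-evol}, $\cP B=0$, and so $\cP R=-2\sum_iR(\nabla_iB)R(\nabla_iB)R$. Define
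$$\cD_j=-(\cP R)_{jj}=2\sum_{i,l}\frac{(\nabla_iB_{jl})^2}{b_j^2b_l},\qquad \cD=\sum_j\cD_j .$$

\begin{lemma}\label{lem-D}
We have $\cD_j\ge2(1-b_j)^2Y_j^2$, $\ |X|^2\le n\cD$ and $|Y|^2\le6\cD$.
\end{lemma}

\begin{proof}
The Codazzi equations read $\nabla_iB_{jl}-\nabla_jB_{il}=X_jB_{il}-X_iB_{jl}$. Tracing gives $\sum_i\nabla_iB_{ij}=(1-b_j)X_j$. The first inequality follows from Cauchy--Schwarz and $\sum b_i=1$.

Taking $l=i\ne j$ gives $X_j=(\nabla_iB_{ij}-\nabla_jB_{ii})/b_i$, so $X_j^2\le\cD_i$. This proves the second inequality. For the third, use the first when $b_j\le1/2$. For the at most one remaining index use $Y_j^2\le4X_j^2\le4\cD$.
\end{proof}

Fix $\delta\in(0,1)$ and an integer $q\ge2$. Constants in this section may depend on them. Let
$$f_0=(\tr R^q)^{1/q},\qquad W=(R/f_0)^{q-1},\qquad f=f_0+2\delta\,\tr R,\qquad \gamma=2n/\delta .$$
The eigenvalues $W_j$ of $W$ lie in $(0,1]$, and $\tr W\ge1$. The function $f_0$ is convex in $R$ with gradient $W$. Therefore
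\begin{equation}\label{eq-f}
\cP f\le-\cS-\delta\cD,\qquad\text{where}\quad \cS=\sum_jW_j\cD_j+\delta\cD .
\end{equation}

\begin{lemma}\label{lem-E}
If $\cP h\le-\delta\cD$, then $E_h(s)=\int e^{\gamma h}\rho$ is nonincreasing, and
$$\int|y|^2e^{\gamma h}\rho\le2nE_h-2E_h' .$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem-D},
$$2\gamma\langle X,\nabla h\rangle\le2|X|^2+\tfrac12\gamma^2|\nabla h|^2\le\gamma\delta\cD+\tfrac12\gamma^2|\nabla h|^2 .$$
So \eqref{eq-mono} gives $E_h'\le-\int(\frac12\gamma^2|\nabla h|^2+\phi^2)e^{\gamma h}\rho$. Next, integrate the divergence of $e^{\gamma h}\rho\,y^T$ to get
\begin{align*}
\int(|y|^2-n)e^{\gamma h}\rho&=\int\big(\gamma\langle\nabla h,y\rangle-\phi\langle y,\nu\rangle\big)e^{\gamma h}\rho\\
&\le\frac12\int\big(|y|^2+\gamma^2|\nabla h|^2+\phi^2\big)e^{\gamma h}\rho .
\end{align*}
The two inequalities give the claim.
\end{proof}

We will show that near a cylinder $\gamma^{-1}\ln E_f$ decreases at an average rate of at least $2$, up to a small error. As in \cite{H84}, the gain comes from integrating Simons' identity; see also \cite{LNZ} for related integral estimates. The exact constant comes from the Cram\'er--Rao argument for a Gaussian.

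\begin{lemma}\label{lem-gain}
Let strictly convex hypersurfaces $M^i$ converge locally smoothly to $\Sigma_k$, where $1\le k\le n-1$. Let $K$ be the product of a Gaussian probability density on $\R^{n-k}$ with covariance $aI$ and a smooth positive probability density on $S^k(\sqrt k)$. Let $K_i\ge0$ be functions on $M^i$ with $K_i\ge(1-o(1))K$ on compact sets. Then
$$\liminf_{i\to\infty}\int_{M^i}K_i\cS\ge2a .$$
\end{lemma}

\begin{proof}
Pass to a subsequence realizing the lower limit, which we may assume finite. Then $\cD$ is bounded in $L^1_{\rm loc}$. Both $X$ and $\theta:=f_0^{-1/2}$ tend to zero locally uniformly.

We first estimate the derivatives of $W$ and of $V=WR$. By the definitions,
$$|\nabla B_{jl}|\le b_j\sqrt{b_l\cD}\ \text{ for all }j,l,\qquad W_jb_j\le\theta^2,\qquad W_j\sqrt{b_j}\le\theta .$$
Also, if $b_j\le b_l$ and $p\ge1$ is an integer, then
$$|\nabla(R^p)_{jl}|\le p\,b_j^{-p}b_l^{-1}|\nabla B_{jl}| .$$
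Let $Z=\tr(V\nabla B)$. Both $|Z|$ and $|\nabla\ln f_0|$ are at most $\sum_jW_j|\nabla B_{jj}|/b_j$. Together with the case $p=q-1$, this gives
\begin{equation}\label{eq-small}
|Z|+|\nabla\ln f_0|+|\nabla W|\le C\theta\sqrt{\cD}.
\end{equation}
Write $\nabla V=P-(q-1)V\nabla\ln f_0$. The case $p=q$ gives
$$|P_{jl}|\le q\max(W_j,W_l)\frac{|\nabla B_{jl}|}{b_jb_l}.$$
Hence $|P_{jl}||\nabla B_{jl}|\le q\theta^2\cD$ and $|P_{jl}||X_l|\le q\sqrt{\cD|X_l||Y_l|}$. Since $VX=WY$, Lemma \ref{lem-D} and \eqref{eq-small} give, locally uniformly,
\begin{equation}\label{eq-small2}
|\langle\nabla V,\nabla B\rangle|+|\langle\dv V,X\rangle|=o(1)(1+\cD).
\end{equation}

Now divide the last identity in \eqref{eq-evol} by $H$ and contract it with $V$:
$$\Big(\frac{\Delta H}{H}+|A|^2\Big)\tr W=\langle V,\nabla X-\Delta B\rangle+W(X,Y)-2\langle X,Z\rangle+H^2\tr(WB).$$
The bracket on the left tends to $1$, and the last three terms are $o(1)(1+\cD)$. By \eqref{eq-small2},
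\begin{equation}\label{eq-div}
\tr W=\dv(WY-Z)+o(1)(1+\cD).
\end{equation}

By \eqref{eq-small}, a subsequence of $W$ converges in $L^2_{\rm loc}$ to a parallel tensor $W_\infty\ge0$ with $\tr W_\infty\ge1$. Since $WB\to0$, it is a constant matrix on the factor $\R^{n-k}$. Let $\zeta$ be smooth and compactly supported with $\zeta^2\le K$. Testing \eqref{eq-div} with $\zeta^2$ gives
$$\tr W_\infty\int\zeta^2\le2\Big(\int\zeta^2W(Y,Y)\Big)^{1/2}\Big(\int W_\infty(\nabla\zeta,\nabla\zeta)\Big)^{1/2}+o(1).$$
By Lemma \ref{lem-D}, $\cS\ge2W(Y,Y)-C\theta^2\cD$. Therefore
$$\liminf\int K_i\cS\ge\frac{2\big(\tr W_\infty\int\zeta^2\big)^2}{4\int W_\infty(\nabla\zeta,\nabla\zeta)} .$$
Let $\zeta\to\sqrt K$ in $W^{1,2}$. The denominator tends to $\tr W_\infty/a$, so the right side tends to $2a\,\tr W_\infty\ge2a$.
\end{proof}

\begin{proposition}\label{prop-cyl}
Let $N\ge3$, and suppose that the limit in Lemma \ref{lem-compact} is $\Sigma_k$ with $k\le n-1$. Then for large $i$,
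$$E_f(s_i+N)\le e^{-\gamma(2N-4)}E_f(s_i).$$
\end{proposition}

\begin{proof}
Suppose this fails along a subsequence. Shift $s_i$ to $0$, and subtract a constant from $f$ so that $E_f(0)=1$. Choose $s_i'\in[N-1,N]$ with $-E_f'(s_i')\le1$. Since $E_f(s_i')$ is bounded below, Lemma \ref{lem-E} shows that at least half of this integral comes from a ball $\mathbb B$ independent of $i$.

Let $z_i\ge0$ solve $\cP z_i=\cS$ on the $i$-th flow, with $z_i=0$ at $s=0$. In terms of the positive fundamental solution $K_i$ of $\cP$,
$$z_i(y,s)=\int_0^s\int_{\tilde M^i_\sigma}K_i(y,s;\cdot,\sigma)\,\cS\,d\sigma .$$
Written over $\Sigma_k$, the operators $\cP$ converge locally smoothly to $\partial_s-\Delta+\nabla_{y^T}$. Its fundamental solution $K$ is the product of the heat kernel of $S^k(\sqrt k)$ and Mehler's kernel. The latter is a Gaussian with covariance $(1-e^{-2(s-\sigma)})I$.

Now $K_i$ dominates the Dirichlet kernel of any bounded smooth piece of the cylinder. These Dirichlet kernels converge as $i\to\infty$, and their limits increase to $K$ as the pieces exhaust $\Sigma_k$. So $K_i\ge(1-o(1))K$ on compact subsets of $\{\sigma<s\}$. Apply Lemma \ref{lem-gain} and Fatou's lemma along any convergent sequence of points $(y_i,s_i')$ with $y_i\in\mathbb B$. We find, uniformly on $\mathbb B$,
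$$z_i(\cdot,s_i')\ge\int_0^{N-1}2(1-e^{-2\sigma})\,d\sigma-o(1)\ge2N-3-o(1).$$
By \eqref{eq-f}, Lemma \ref{lem-E} also applies to $f+z_i$. Thus
$$1\ge E_{f+z_i}(s_i')\ge\tfrac12e^{\gamma(2N-3-o(1))}E_f(N)>\tfrac12e^{\gamma(1-o(1))}.$$
This is impossible, since $\gamma\ge1$.
\end{proof}

For the collapsed limit we use the thickness of the body, in the spirit of Wang \cite{W}. Fix a hyperplane, and let $\vartheta(x',t)$ be the length of the section of $\Omega_t$ orthogonal to it over the point $x'$. Where positive, $\vartheta$ is concave in $x'$. A concave graph $h$ moving by mean curvature satisfies
$$h_t=\Delta h-\frac{\nabla^2h(\nabla h,\nabla h)}{1+|\nabla h|^2}\ge\Delta h .$$
Adding this for the top and the reflected bottom gives, for every $n\ge1$,
\begin{equation}\label{eq-thick}
\vartheta_t\ge\Delta\vartheta\qquad\text{where }\vartheta>0 .
\end{equation}
Let $\cV(s)$ be the volume of $\tilde\Omega_s\cap\mathbb B_1$.

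\begin{lemma}\label{lem-plane}
If the limit in Lemma \ref{lem-compact} is a hyperplane, then $\cV_i(s_i+N)\ge(e^N-o(1))\cV_i(s_i)$.
\end{lemma}

\begin{proof}
Run the unrescaled flow from $\tilde\Omega^i_{s_i}$ for $0\le t\le t_N=(1-e^{-2N})/2$, and measure thickness over the limit hyperplane. On balls whose radii tend to infinity, $\vartheta$ is positive and concave. Hence $\vartheta(\cdot,t)/\vartheta(0,t)\to1$ locally uniformly. It follows that
$$\frac{\cV_i(s_i+N)}{\cV_i(s_i)}=(1+o(1))\,e^N\frac{\vartheta(0,t_N)}{\vartheta(0,0)} .$$
By \eqref{eq-thick} we may compare $\vartheta$ on $|x'|\le\ell$ with multiples of the caloric function $1-(|x'|^2+2nt)/\ell^2$. As $\ell$ is arbitrary, the last quotient is at least $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pinched}]
We count time intervals, as in quantitative stratification \cite{CHN}. Fix $N\ge3$, and let $v_0$ be half the volume of $\mathbb B_1$. Note that every $\Sigma_k$ encloses $\mathbb B_1$. By Lemma \ref{lem-compact}, Proposition \ref{prop-cyl} and Lemma \ref{lem-plane}, there is $\eta=\eta(n,\delta,q,N)>0$ with the following property. Every interval $[s,s+N]$ with $s\ge2$ on which $\cF$ drops by at most $\eta$ is of one of three types:
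\begin{enumerate}
\item $d(s)\le\eta_0$;
\item $\cV>v_0$ throughout, and $\gamma^{-1}\ln E_f$ drops by at least $2N-4$;
\item $\cV<v_0$ throughout, and $\cV$ at least doubles.
\end{enumerate}
Consider the intervals $[2+jN,2+(j+1)N]$, $j\ge0$, that start before $s_0$. None has type 1. At most $C/\eta$ of them are exceptional, meaning that $\cF$ drops by more than $\eta$.

Since the pinching is preserved, $0\le f\le(n^{1/q}+2n\delta)/\eps$. Moreover $E_f$ is nonincreasing and $E_f\ge\cF\ge1$. This bounds the number of intervals of type 2.

By (i) and $0\in\tilde\Omega_s$, we always have $\cV\ge c\eps^{2n+2}$. So a run of consecutive intervals of type 3 has at most $C\ln(1/\eps)$ members. Types 2 and 3 cannot be adjacent, so every maximal run either starts at $s=2$ or follows an exceptional interval. Altogether,
$$s_0\le\frac{N}{2N-4}\cdot\frac{n^{1/q}+2n\delta}{\eps}+C(n,\delta,q,N)\ln\frac1\eps .$$
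Taking $N$ and $q$ large and $\delta$ small proves the bound on $s_0$. Before $s_0$ we have $d\le C/\eps$ by (i), and after $s_0$ we have \eqref{eq-Cm}. Thus $\cC\le C\eps^{-1}e^{2s_0/n}$.
\end{proof}

\section{The rate of exponential convergence of an arbitrary convex body}

We return to the unrescaled flow, and bound $A(v,v)$ from below by a barrier on the unit tangent bundle. As in Andrews' refinement \cite{A07} of the tensor maximum principle, we use the freedom to choose $\nabla v$.

\begin{lemma}\label{lem-touch}
Let $M_t$ be a smooth strictly convex flow, and let $\Theta(x,v,t)$ be a smooth positive function of a point, a unit vector and time. Let either
$$\text{\rm(a)}\ \ G=1,\qquad\text{or}\qquad\text{\rm(b)}\ \ G=\sqrt{1+\tfrac2n(t-\tfrac12)H^2}\ \text{ with }\tfrac12<t\le1 .$$
Suppose that $A(v,v)-G\Theta$, defined on unit tangent vectors, vanishes at some point and is nonnegative nearby up to that time. Suppose that at this point $\Theta\le1$, and that the first and second $(x,v)$-derivatives of $\Theta$ are at most $N\Theta$, where $N\ge1$. In case {\rm(b)} suppose also that $H\le N$ and that $\partial_x\Theta$ is parallel to $v$ there. Then at this point
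$$\mathcal H\Theta:=\partial_t\Theta-\tr_{TM}\partial_x^2\Theta\ge-CN^8\Theta^2 .$$
\end{lemma}

\begin{proof}
Minimality in $v$ gives $|Av|\le2NG\Theta$. Given a number $b$, extend $v$ to a local unit tangent field which at the point satisfies
$$\nabla_iv=b(e_i-\langle e_i,v\rangle v),\qquad\nabla_tv=0,\qquad\Delta v=-|\nabla v|^2v .$$
By \eqref{eq-evol}, the Codazzi equations and $\nabla(A(v,v))=\nabla(G\Theta)$,
\begin{equation}\label{eq-Avv}
\Box(A(v,v))\ge|A|^2G\Theta-4b\nabla_vH+4b\nabla_v(G\Theta)-2b^2H .
\end{equation}
For a constant vector $e$ one has $\nabla e^T=-\langle e,\nu\rangle A$ and $\Box e^T=A^2e^T$. So, viewed as an $\R^{n+1}$-valued function, $v$ satisfies
$$\partial_iv=\nabla_iv-A(e_i,v)\nu,\qquad \Box v=A^2v+2b(H-A(v,v))\nu+(n-1)b^2v .$$
The chain rule and $\Box x=0$ give
\begin{equation}\label{eq-chain}
|\Box\Theta-\mathcal H\Theta|\le CN\Theta\big(|\Box v|+|\partial v|+|\partial v|^2\big).
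\end{equation}
At the point we also have $\Box(G\Theta)\ge\Box(A(v,v))$.

In case (a) take $b=0$. The term $CN\Theta|A||Av|$ in \eqref{eq-chain} is at most $|A|^2\Theta+CN^4\Theta^3$, and the other terms are at most $CN^3\Theta^2$. The claim follows from \eqref{eq-Avv}.

In case (b) regard $G$ as a function of $H$ and $t$. We have $G\le2N$, $0\le G_H\le1$ and $G_H^2\le G^3G_{HH}$. Since $G_t=H^2/(nG)$, $HG_H=G-1/G$ and $|A|^2\ge H^2/n$,
$$\Box G\le|A|^2G-G_{HH}|\nabla H|^2 .$$
Combining this with \eqref{eq-Avv} gives
$$G\,\Box\Theta\ge\Theta G_{HH}|\nabla H|^2+2G_H\langle\nabla H,\nabla\Theta\rangle-4b\nabla_vH+4b\nabla_v(G\Theta)-2b^2H .$$
Write $\partial_x\Theta=pv$ and choose $b=pG_H/2$. Then $|b|\le N\Theta$ and $\nabla\Theta=pv+O(N^3\Theta^2)$, and the right side of \eqref{eq-chain} is $O(N^5\Theta^2)$.

With this choice the terms $2pG_H\nabla_vH$ and $-4b\nabla_vH$ cancel. The remaining terms linear in $\nabla H$ are bounded by
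$$CN^3\Theta^2G_H|\nabla H|\le\Theta G_{HH}|\nabla H|^2+CN^6G^3\Theta^3 .$$
All other terms are $O(N^4G\Theta^2)$. Dividing by $G$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pinching}]
By approximation we may assume that $M_0$ is smooth and strictly convex; by \eqref{eq-H} the approximating flows converge smoothly for $0<t<T$. For $\xi\ge0$ let
$$\varphi(\xi,t)=t^{-1/2}e^{-\xi^2/4t}\big(1+2e^{-\xi/\sqrt t}\big).$$
At $t=1$ one computes
\begin{align*}
e^{\xi^2/4}\varphi_{\xi\xi}&=e^{-\xi}\big(1+2\xi+\tfrac12\xi^2\big)+\tfrac14\xi^2-\tfrac12,\\
e^{\xi^2/4}(\varphi_{\xi\xi}-\varphi_t)&=(2+\xi)e^{-\xi}.
\end{align*}
Since $e^{-\xi}(1+2\xi)>1/2$ on $[0,\sqrt2]$, scaling gives
\begin{equation}\label{eq-phi}
\varphi_{\xi\xi}\ge0,\qquad\varphi_t-\varphi_{\xi\xi}\le-\frac{2}{3t}e^{-\xi/\sqrt t}\varphi .
\end{equation}
Let $h$ be the support function of $\Omega$.

\begin{step}\label{step-1}
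There is $\eta(n)>0$ such that, for every unit vector $v$ tangent to $M_t$ at $x$,
$$A(v,v)\ge\eta\,t^{-1/2}\exp\Big(-\frac{(h(v)-\langle x,v\rangle)^2}{4t}\Big).$$
\end{step}

Fix a unit vector $e$ and a number $h_1>h(e)$. Put
$$\omega=\langle v,e\rangle,\qquad\xi=\frac{h_1-\langle x,e\rangle}{\omega},\qquad\Theta=\eta\,\omega^{16}\varphi(\xi,t)$$
when $\omega>0$, and $\Theta=0$ otherwise. On the flow, $\Theta$ is continuous and tends to zero uniformly as $t\to0$.

Suppose $A(v,v)=\Theta$ for a first time, which by scaling we take to be $t=1$. As $|e^T|\ge\omega$, \eqref{eq-phi} gives $\mathcal H\Theta\le-\frac23e^{-\xi}\Theta$. Lemma \ref{lem-touch}(a) applies with $N=C(1+\xi)^4\omega^{-2}$ and yields
$$e^{-\xi}\le C\eta(1+\xi)^{32}e^{-\xi^2/4}.$$
For small $\eta$ this is false for all $\xi\ge0$. So $A(v,v)>\Theta$ always. Now take $e=v$ and let $h_1\to h(e)$.

\begin{step}
The factor $t^{-1/2}$ can be traded for $H$.
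\end{step}

Scale so that the time in the theorem is $1<T$, and let $L=D/2$. As pinching is preserved, it suffices to prove $A\ge ce^{-L^2/4}Hg$ at one time $t\le1$. If $L$ is bounded, this follows at $t=1/2$ from Step \ref{step-1} and \eqref{eq-H}. So let $L$ be large, and put $t_1=1-L^{-2}$. By \eqref{eq-H}, $H\le CL^3$ on $[1/2,t_1]$.

Fix a unit vector $v_1$ tangent to $M_{t_1}$ at $x_1$. Changing its sign if necessary, we have $h(v_1)-\langle x_1,v_1\rangle\le L$. Mollify the convex $2L$-Lipschitz function $h$ at scale $1/(2L^2)$, and add a suitable nonnegative constant. This gives a smooth $\bar h\ge h$, whose first and second derivatives are $O(L^3)$, such that $\xi(x,v)=\bar h(v)-\langle x,v\rangle$ satisfies
$$\xi\le CL\ \text{ on the flow},\qquad \xi(x_1,v_1)=L+L^{-1}=:4\xi_0 .$$
On the region $\xi\ge\xi_0$, $\frac12\le t\le t_1$, take $G$ as in Lemma \ref{lem-touch}(b) and
$$\Theta=\tfrac\eta6e^{-\xi_0^2}\varphi(\xi-\xi_0,t-\tfrac14).$$
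At $t=1/2$ we have $G\Theta\le\eta e^{-\xi_0^2-(\xi-\xi_0)^2}\le\eta e^{-\xi^2/2}$. Where $\xi=\xi_0$ we have $G\Theta\le CL^3e^{-\xi_0^2}<\eta e^{-\xi_0^2/2}$. In both cases $A(v,v)>G\Theta$ by Step \ref{step-1}.

At a first interior contact Lemma \ref{lem-touch}(b) applies with $N=L^C$. Together with \eqref{eq-phi} it gives $e^{-CL}\le L^Ce^{-\xi_0^2}$, which is false for large $L$. Hence
$$A(v_1,v_1)\ge G\Theta\ge cH\exp\Big(-\xi_0^2-\frac{9\xi_0^2}{3-4L^{-2}}\Big)\ge cHe^{-L^2/4}.$$
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We treat the two ranges of dimensions separately.

\begin{case}
$n\ge2$.
\end{case}

At $t_1=T(1+\Lambda)/(2+\Lambda)$ we have $D^2/16t_1\le\Lambda+1$. So Theorem \ref{thm-pinching} gives $A\ge ce^{-\Lambda}Hg$ at that time. Theorem \ref{thm-pinched}, applied to $\Omega_{t_1}$, yields
$$s_0\le\tfrac12\ln(2+\Lambda)+Ce^\Lambda\le Ce^\Lambda .$$
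For $s\le1$ we have $d(s)\le C\sqrt\Lambda$. For $s\ge1$, Theorem \ref{thm-pinching} and (i) give $d(s)\le Ce^{2\Lambda}$. Together with \eqref{eq-Cm}, this proves the estimate.

\begin{case}
$n=1$.
\end{case}

Let $\tau=T-t$, so that $\Omega_t$ has area $2\pi\tau$. Take the horizontal axis parallel to a diameter of $\Omega$. Then $\Omega$ has height at most $4\pi T/D$. Let $\vartheta$ be the vertical thickness, let the vertical line over $a(t)$ bisect the area of $\Omega_t$, and put $\theta(t)=\vartheta(a(t),t)$.

Concavity gives $\vartheta\le2\theta$. Indeed, if $\vartheta>2\theta$ at distance $\ell$ from $a$, then one side of the line has area more than $\theta\ell$ and the other less than $\theta\ell/2$. Thus $\theta(0)\ge\pi T/D$. Also, the horizontal extent of $\Omega_t$ is at most $4\pi\tau/\theta$.

Suppose that $\lambda=\theta^2/\tau$ is at most a small constant $\lambda_0$ at time $t$, and put $t'=t+\tau/4$. Keep $a,\theta,\tau,\lambda$ fixed at their values at time $t$. During $[t,t']$ each side of the line over $a$ has area at least $\pi\tau/2$. So it extends farther than $\ell=\tau/(2\theta)$, and $|\vartheta_x(a,\cdot)|\le4\lambda$.

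Each side loses area at a rate equal to the total curvature of its arc. These rates differ by at most $2|\vartheta_x(a,\cdot)|$, so at time $t'$ the two areas differ by at most $2\theta^2$. On the other hand, \eqref{eq-thick} and the maximum principle on $|x|\le\ell$ give
$$\vartheta(a+x,t+\sigma)\ge\theta\big(1-\sqrt{x^2+2\sigma}/\ell\big).$$
Thus $\vartheta(a+x,t')\ge(1-3\sqrt\lambda)\theta$ for $|x|\le\sqrt\tau$. Since $\theta\sqrt\tau=\theta^2/\sqrt\lambda$, the new bisector lies in this range when $\lambda_0$ is small. Therefore
$$\theta(t')\ge(1-3\sqrt\lambda)\,\theta(t),\qquad\lambda(t')\ge\tfrac54\lambda(t).$$

Iterate from $t=0$, and stop at the first time $t_1$ of the sequence at which $\lambda>\lambda_0$. The earlier values of $\sqrt\lambda$ have a bounded sum, so $\theta\ge cT/D$ at every step. It follows that $T-t_1\ge cT^2/D^2$.

For $t\le t_1$ the bounds on height and horizontal extent give $d(s)\le C\sqrt\Lambda e^{-s}\le C\Lambda e^{-2s}$, because $\sqrt\Lambda e^{-s}\ge c$ there. At $t_1$ the diameter is at most $C\sqrt{T-t_1}$. Up to similarity such bodies form a compact family. On it $\cC$ is bounded, by \cite{GH}, continuous dependence and Lemma \ref{lem-sphere}. So for $t\ge t_1$ we get $d(s)\le C\frac{T}{T-t_1}e^{-2s}\le C\Lambda e^{-2s}$.
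\end{proof}

\section{Optimality of the constants}

Let $n\ge2$ and $k=n-1$. We consider smooth convex bodies
$$\Omega_t=\{(x,z)\in\R\times\R^n:\ |z|\le r(x,t)\},$$
with $r$ even in $x$. The profile is concave and satisfies $r_t=r_{xx}/(1+r_x^2)-k/r$. Put $Q=-rr_x/x\ge0$, which is smooth and even in $x$. Differentiating the equation gives
\begin{equation}\label{eq-Q}
Q_t=\frac{Q_{xx}+2Q_x/x}{1+r_x^2}+\frac{2Q\big((xQ)_x+r_x^2\big)\big(1-(xQ)_x\big)}{r^2(1+r_x^2)^2}.
\end{equation}
The waist $\varrho(t)=r(0,t)$ satisfies $\varrho\varrho'=-k-Q(0,t)\le-k$. We begin with an inner barrier.

\begin{lemma}\label{lem-inner}
If $\Omega\supset\{|x|\le\ell,\ |z|^2\le2k\}$, then
$$r(x,t)^2\ge2k\big(1-t-Ce^{-c(\ell-|x|)}\big)$$
wherever the right side is positive. In particular $r$ is defined there.
\end{lemma}

\begin{proof}
In this proof $r=|z|\le\sqrt{2k}$ is an independent variable. Let $\lambda=1/(18k)$ and
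$$\psi=2e^{t-\lambda\ell}\cosh\lambda x,\qquad\chi(r,\psi)=\int_0^r\frac{p^2\,dp}{k(p+\psi)},\qquad U=\chi+3\psi+t-1 .$$
We have $-2\le\chi_\psi\le0$, $|\chi_{r\psi}|\le1$ and $0\le\psi\chi_{\psi\psi}\le4$. Hence
\begin{gather*}
\psi\le U-\Big(\frac{r^2}{2k}+t-1\Big)\le3\psi,\\
U_t\ge1+\psi,\qquad|U_x|\le3\lambda\psi,\qquad2|U_{xr}|+|U_{xx}|<\psi .
\end{gather*}
So the set $\{U\le0\}$ lies in $\{|x|<\ell,\ r^2<2k\}$. It suffices to show that $M_t$ never meets it.

At a first contact we have $\Box U\le0$ and $U_r|\sin\theta|\le|U_x|$, where $\theta$ is the angle between the meridian and the axis. Then $2r\sin^2\theta\le\psi$. This is clear if $r\le\psi/2$, and otherwise it follows from $U_r\ge r/(3k)$. Therefore
$$\Box U>1-\frac{kU_r}{r}-U_{rr}\sin^2\theta\ge1-\frac{r+2r\sin^2\theta}{r+\psi}\ge0,$$
which is a contradiction.
\end{proof}

\begin{proposition}\label{prop-slow}
Suppose that at $t=0$ we have $\varrho^2=k$, and that $Q$ is defined and at most $k\eps$ for $|x|\le\ln(1/\eps)$. If $\eps$ is small, then $d(s)\ge1$ for some $s\ge(1-o(1))/(2\eps)$.
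\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$; constants here may depend on it. Use the variables $\sigma=\ln(\sqrt k/\varrho)$ and $y=e^\sigma x$, and note that $d\sigma/dt\ge e^{2\sigma}$. Let
$$\mu(\sigma)=\frac{k\eps}{1-(2+\delta)\eps\sigma},\qquad 0\le\sigma\le\sigma_1:=\frac{1-\delta}{(2+\delta)\eps}.$$
Then $k\eps\le\mu\le C\eps$ and $\mu'=(2+\delta)\mu^2/k$. Let $Z(y)=\eps^3e^{y^2/4}$, and define $y_1>0$ by $Z(y_1)=y_1^{-4}$. Thus $y_1^2\sim12\ln(1/\eps)$. We claim that
$$Q<\bar Q:=\mu+Z\qquad\text{for }|y|\le y_1,\ \sigma\le\sigma_1 .$$
This holds initially. As long as it holds we have $Q\le2y_1^{-4}$, so $e^{2\sigma}r^2=k-o(1)$ and the profile stays defined on this range.

Suppose that the first contact is interior. There $(xQ)_x=\bar Q+yZ_y\ge0$ and $r_x^2=o(1)\bar Q$. So \eqref{eq-Q} gives
\begin{align*}
\mu'+yZ_y-Z_{yy}-\frac2yZ_y&\le\Big(\frac2k+o(1)\Big)\bar Q(\bar Q+yZ_y)\\
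&\le\Big(\frac2k+o(1)\Big)\mu^2+o(1)Z .
\end{align*}
The left side equals $\mu'+(y^2/4-3/2)Z$, which is at least $(2+\delta)\mu^2/k+Z-C\eps^3$. This is a contradiction for small $\eps$.

Suppose next that the first contact is at $y=y_1$, at time $\sigma$. Let $\sigma'=\max(0,\sigma-2)$. At time $\sigma'$ we have $e^{2\sigma'}r^2\ge k-\sqrt\eps$ for $|y|\le y_1/2$, because $\bar Q\le C\eps$ there. If $\sigma'=0$, the same holds for $|y|\le3y_1$ by hypothesis. In either case this $x$-interval contains the range $|y|\le3y_1$ at time $\sigma$.

Lemma \ref{lem-inner}, suitably scaled, and $(\varrho^2)'\le-2k$ now give $e^{2\sigma}(\varrho^2-r^2)\le Ce^{-cy_1}$ for $|y|\le2y_1$ at time $\sigma$. By concavity, $Q\le Ce^{-cy_1}<y_1^{-4}$ at $y=y_1$. This contradiction proves the claim.

Finally, $T-t\le\varrho^2/(2k)=e^{-2\sigma}/2$, while $T\ge1/4$ by Lemma \ref{lem-inner}. So at $\sigma=\sigma_1$ we have $s\ge\sigma_1-1$, and $\tilde M_s$ has diameter at least $2y_1$. Since $\delta$ is arbitrary, the proposition follows.
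\end{proof}

To pass from $\cC$ to $\cC_\infty$ we must know that the slowest mode survives.

\begin{lemma}\label{lem-mode}
If $Q\le1$ initially and $d(s_1)\ge1$ for some $s_1\ge2$, then $\cC_\infty\ge c\,e^{2s_1/n}$.
\end{lemma}

\begin{proof}
The function $J=x\nu_{z_1}-z_1\nu_x$ is the normal component of a rotation field, so $\Box J=|A|^2J$. On the part $\{x>0,z_1>0\}$ of $M_t$ it has the sign of $1-Q$. By symmetry it vanishes on the boundary of this part. Hence $Q\le1$ is preserved, which means that $x^2+r^2$ is nondecreasing in $|x|$.

Let $\eta\le\eta_0$ be a small constant, and choose $s_2>s_1$ with $d(s_2)=\eta$. Put $m=\|w(s_2)\|$. By interpolation, $c\eta^2\le m\le C\eta$.

On ${\bf S}^n$ the function $w$ is a nondecreasing function of $\xi=x^2$. Denote averages by bars. The function $\xi-\bar\xi$ is an eigenfunction of $\Delta_{{\bf S}^n}+2$ with eigenvalue $-\beta$. Chebyshev's integral inequality on each of the sets $\{\xi>\bar\xi\}$ and $\{\xi<\bar\xi\}$ gives
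$$a(s):=\int w\,(\xi-\bar\xi)=\int\big|w-w|_{\xi=\bar\xi}\big|\,|\xi-\bar\xi|\ge c\|w-\bar w\|_{L^1}.$$
Interpolating with the bounds on higher derivatives, we get $a\ge c\|w-\bar w\|^{5/4}$.

Now use \eqref{eq-w} in the equations for the two modes $\bar w$ and $a$, integrating the first from infinity. This gives
$$|\bar w(s_2)|\le Cm^{3/2},\qquad|e^{\beta(s-s_2)}a(s)-a(s_2)|\le Cm^{3/2}.$$
So $e^{\beta(s-s_2)}a(s)\ge cm^{5/4}-Cm^{3/2}$ for all $s\ge s_2$. Once $\eta=\eta(n)$ is fixed small enough, this is bounded below by a positive constant. Since $d(s)\ge c\,a(s)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-optimal}]
(a) Let $\eps'=\eps/(1-\eps)$ and $\Omega=\{k\eps'x^2+|z|^2\le k\}$. Then $Q\equiv k\eps'$. The ratio of the meridian curvature to the other principal curvatures is $(Q+r_x^2)/(1+r_x^2)\in[k\eps',1]$, so $A\ge\eps Hg$. Apply Proposition \ref{prop-slow} and Lemma \ref{lem-mode}.

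(b) We intersect a cylinder with a large ball and round off the edge. Let $\mathfrak m$ be a regularized maximum on $\R^2$. It is smooth, convex, nondecreasing in each variable and at least $\max$, and it equals $\max$ when its arguments differ by $1$ or more. For large $L$ put
$$\Omega=\big\{\mathfrak m\big(|z|^2-2k,\ x^2+|z|^2-L^2-2k-1\big)\le0\big\}.$$
Initially $r^2=2k$ for $|x|\le L$, and $Q=\partial_2\mathfrak m/(\partial_1\mathfrak m+\partial_2\mathfrak m)\le1$. We have $D^2=4L^2+O(1)$, and Lemma \ref{lem-inner} gives $1-Ce^{-cL}\le T\le1$. Thus $\Lambda=L^2/4+O(1)$.

For $x\ge0$ the slope $\alpha=-r_x\ge0$ satisfies
$$\alpha_t\le\frac{\alpha_{xx}}{1+\alpha^2}+\frac{k}{r^2}\alpha .$$
So convex supersolutions of $\partial_t-\partial_x^2-k/r^2$ are upper barriers for $\alpha$. Let
$$\Gamma(x,t)=(4\pi t)^{-1/2}\int_{L-x}^{L+x}e^{-p^2/4t}\,dp .$$
It solves the heat equation and is convex for $0\le x\le L-\sqrt{2t}$.

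First let $t\le1/2$. There is a constant $\ell\ge1$ such that $r^2\ge k/2$ and $\sqrt{2k}-r\le C\sqrt t$ for $|x|\le L-\ell\sqrt t$. For $t\le k/(4n)$ this follows by comparison with balls of radius $\sqrt{2nt}$, and for later $t$ it follows from Lemma \ref{lem-inner}. By concavity, $\alpha\le C$ on the curve $x=L-(\ell+1)\sqrt t$, where also $\Gamma\ge c$. The maximum principle gives $\alpha\le Ce^{2t}\Gamma$ between $x=0$ and this curve.

Next let $1/2\le t\le t_1:=1-L^{-8}$ and $0\le x\le b:=3L/4$. Lemma \ref{lem-inner} gives $r^2=2k(1-t)-O(e^{-cL})$ for $|x|\le7L/8$. Hence $k/r^2\le1+\frac1{2(1-t)}$ on our region, and $\alpha\le1$ at $x=b$. The maximum principle now gives
$$\alpha\le\frac{Ce^t}{\sqrt{1-t}}\Big(\Gamma+e^{b^2(t-3/2)}\sinh bx\Big).$$
Since $b^2/2=9L^2/32>L^2/4$, we conclude that
$$Q(x,t_1)\le Ce^{-L^2/4}\qquad\text{for }|x|\le1/L .$$
At $t_1$ the waist is comparable to $L^{-4}$, so the length of this interval is at least $cL^3$ times the waist. After scaling, Proposition \ref{prop-slow} applies to $\Omega_{t_1}$ with $\eps=Ce^{-L^2/4}$. Lemma \ref{lem-mode} then gives $\cC_\infty(\Omega)\ge\exp(ce^\Lambda)$. Finally, at the waist the meridian curvature is at most $Q(0,t_1)H$, and $D^2/16t_1=L^2/4+O(1)$.

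(c) Take the Angenent oval $\{\ln\cosh x_1-\ln\cos x_2\le T,\ |x_2|<\pi/2\}$. Its arrival time is given by
$$T-u=\ln\cosh x_1-\ln\cos x_2=\tfrac12|x|^2+\tfrac1{12}(x_2^4-x_1^4)+O(|x|^6).$$
Hence $d(s)\sim(T-t)/6$ and $\cC_\infty=T/6$. As $T\to\infty$ we have $D\sim2T$, so $\Lambda\sim T/4$.
\end{proof}

\section{Regularity of the arrival time function}

\begin{proof}[Proof of Corollary \ref{cor-u}]
For $s\ge s_0$ the level sets of $u$ are the radial graphs $|x|=\sqrt{2T}e^{-s}(\sqrt n+w)$, and they sweep out $\mathbb B_{r_0}\setminus\{0\}$. Since $w$ is $C^2$-small, $\partial_s\ln|x|\le-1/2$. So $s$ is a function of $\ln|x|$ and $x/|x|$ whose derivatives are all bounded. Moreover
$$\frac{T-u}{|x|^2}=\frac1{2(\sqrt n+w)^2}.$$
By the equation for $w$, estimate \eqref{eq-Cm} also holds for the time derivatives of $w$. Therefore
$$\Big|\nabla^m\Big(T-u-\frac{|x|^2}{2n}\Big)\Big|\le C(n,m)\,|x|^{2-m}\Big(\frac{|x|}{r_0}\Big)^{2/n}\qquad\text{for }0<|x|\le r_0 .$$
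The cases $m\le3$ give
$$[\nabla^2u]_{C^{0,2/n}(\mathbb B_{r_0})}\le Cr_0^{-2/n}=CT^{-1/n}e^{2s_0/n}.$$
The upper bounds now follow from Theorems \ref{thm-main} and \ref{thm-pinched}.

Conversely, Taylor's formula at $x^*$ shows that on any ball about $x^*$ the seminorm is at least $cT^{-1/n}\cC_\infty(\Omega)$. So optimality follows from Theorem \ref{thm-optimal}.
\end{proof}

\end{document}
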